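# The complete KPZ hierarchy for random walks in space-time random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parekh proved that if the $p$-th moment is the first random moment of the jump law, then the tilted quenched density at distance $N^{1-1/(4p)}$ converges to the stochastic heat equation, whose noise coefficient may vanish. For lattice models with summable correlations we show that the true critical exponent is $1-\frac1{4(p+p^*)}$, where $p^*$ is the index of the first random moment of the transposed kernel. At that scale the coefficient is always positive. We also prove Parekh's theorem from a two-point hypothesis with the optimal decay rate, and strengthen its conclusion to pointwise convergence of tail probabilities and a local limit theorem.

## 1. Introduction

### 1.1 Setting

Let $I=\mathbb Z$ or $\mathbb R$, with counting or Lebesgue measure $dx$. Let $K$ and $(K_n)_{n\in\mathbb Z}$ be i.i.d., jointly measurable random Markov kernels on $I$, and put $K_{m,n}=K_{m+1}\cdots K_n$. The walk has quenched law $\mathsf P^\omega(X_n\in\cdot)=K_{0,n}(0,\cdot)$.

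Under $\mathbf P_z$, let $(\xi,\xi')$ have law $\mathbb E[K(z,z+da)K(0,db)]$. Put $\Delta=\xi-\xi'$, and let $Q(z,\cdot)$ be the law of $z+\Delta$. Thus $Q$ governs the gap between two walkers. Our standing assumptions are also made in [P]:

* **(H1)** The law of $K$ is translation invariant, and $K(0,\cdot)$ is not deterministic.
* **(H2)** $\mu=\mathbb EK(0,\cdot)$ satisfies $\int e^{\eta|a|}\mu(da)<\infty$ for some $\eta>0$.
* **(H3)** $z\mapsto Q(z,\cdot)$ is continuous in total variation, and the $Q$-chain can reach every nonempty open set from every point.

Let $\sigma^2$ be the variance of $\mu$ and $m_j(x)=\int(y-x)^jK(x,dy)$. Let $p\ge1$ be the least $j$ for which $m_j(0)$ is random. Set
$$C_{ab}(z)=\operatorname{Cov}(m_a(z),m_b(0)),\qquad \zeta=C_{pp}/(p!)^2,\qquad \|g\|_*=\sum_{j\in\mathbb Z}\sup_{[j,j+1)}|g| .$$
Given an integer $q\ge1$, define
$$\beta=N^{-\frac1{4q}},\qquad e^\Lambda=\int e^{\beta a}\mu(da),\qquad d=\int ae^{\beta a-\Lambda}\mu(da),\qquad u_n(dy)=e^{\beta y-n\Lambda}K_{0,n}(0,dy).$$
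Let $Z^N_{n/N}$ be the image of $u_n$ under $y\mapsto(y-nd)/\sqrt N$, interpolated linearly in time. It describes the quenched law at distance of order $N^{1-1/(4q)}$ from the mean.

Let $\mathcal U$ be the Itô solution, with space-time white noise $\dot{\mathcal W}$, of
$$\partial_t\mathcal U=\tfrac{\sigma^2}2\partial_x^2\mathcal U+\gamma\,\mathcal U\dot{\mathcal W},\qquad \mathcal U_0=\delta_0 .$$
It is continuous for $t>0$, and $\mathbb E\|\mathcal U_t\|_2^2\le Ct^{-1/2}$ on bounded time intervals [BC]. We write $Z^N\Rightarrow\mathrm{SHE}(\gamma)$ if $Z^N\to\mathcal U$ in law in $C([0,T],\mathcal M)$ for all $T$. Here $\mathcal M$ is the space of finite measures with the weak topology. This implies convergence in the distribution spaces used in [P].

### 1.2 Previous results

The exponent $3/4$ was predicted in [LT, BL]. Das, Drillick and Parekh proved it, with pointwise convergence of tails, for sticky Brownian motion and the nearest-neighbour walk [DDP1, DDP2]; see also [BW]. Hass [H] predicted the higher exponents.

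The most general theorem is Parekh's [P]. It gives $Z^N\Rightarrow\mathrm{SHE}(\gamma)$ for $q=p$, with some $\gamma\ge0$. It assumes that the joint moments of up to $4p$ walkers decorrelate at a monotone rate $F$ with $\int_0^\infty xF(x)\,dx<\infty$. That paper conjectures that $\int F<\infty$ is the optimal condition. It leaves open the positivity of $\gamma$, pointwise convergence of tails, the microscopic fluctuations of the density, and the necessity of (H2).

Drillick, Parekh and Sau [DPS] then showed that $\gamma$ can vanish. The averaging process has $p=1$, but its KPZ limit occurs at $q=2$. To our knowledge, the critical exponent has not been determined for any other degenerate model.

### 1.3 New results

**Theorem 1 (two-point criterion).** *Assume*
$$\|C_{ab}\|_*<\infty\quad\text{whenever }a+b\le4p.\tag{M}$$
*Let $v(z)=\mathbf E_z|z+\Delta|-|z|$. Then $Q$ has a unique invariant Radon measure $\Pi$ with $\Pi(v)=2\sigma^2$. For $q=p$ we have $Z^N\Rightarrow\mathrm{SHE}(\gamma)$ with $\gamma^2=\Pi(\zeta)$.*

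Nothing is assumed about three or more walkers. Condition (M) follows from the hypothesis of [P] with only $\int F<\infty$, by placing the extra walkers far away. (The general formula displayed in [P], where $\sigma=1$, is $\Pi(\zeta)/\Pi(v)=\gamma^2/2$. Our normalisation agrees with the explicit values in [P, §6.3] and [DDP2].)

For $I=\mathbb Z$, let $m_j^*(y)=\sum_x(x-y)^jK(x,y)$. Let $p^*\ge0$ be the least $j$ for which $m_j^*(0)$ is random, and set
$$\zeta^*(z)=\operatorname{Cov}(m^*_{p^*}(z),m^*_{p^*}(0))/(p^*!)^2 .$$
Both $p$ and $p^*$ are finite, since measures with exponential tails are determined by their moments. Also, $p^*\geq1$ exactly when $K$ is a.s. doubly stochastic.

**Theorem 2 (the complete hierarchy).** *Let $I=\mathbb Z$, and assume that for some $\eta>0$*
$$\sum_{z,a,b}e^{\eta(|a|+|b|)}\,|\operatorname{Cov}(K(z,z+a),K(0,b))|<\infty.\tag{S}$$
*For $q=p+p^*$ we have $Z^N\Rightarrow\mathrm{SHE}(\gamma)$, where*
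$$\gamma^2=\frac1{(q!)^2}\sum_zC_{qq}(z)+\sum_{n\ge0}\sum_z\zeta^*(z)\,Q^n\zeta(z)\ \in(0,\infty).\tag{1.1}$$
*The coefficient $\Pi(\zeta)$ at Parekh's scale vanishes if and only if $K$ is doubly stochastic.*

Condition (S) implies (M). It holds whenever the covariances are $O(|z|^{-1-\delta})$ uniformly in $a,b$, by interpolation with the bound $\sqrt{\mu(a)\mu(b)}$. The averaging process has $p=p^*=1$.

Every pair $(p,p^*)$ occurs. Let $\nabla f(x)=f(x+1)-f(x)$, let $P$ jump uniformly in $\{0,\dots,p+p^*\}$, and let $\omega_x$ be i.i.d. signs. For small $\epsilon$, take $K=P+\epsilon\nabla^{p^*}\operatorname{diag}(\omega)\nabla^p$. In particular, a model with random drift can have any of the exponents $\frac34,\frac78,\frac{11}{12},\dots$

Write $\psi_\ell=\ell^{-1}\psi(\cdot/\ell)$.

**Theorem 3 (local limits).** *In the setting of Theorem 1 or 2, let $n=n_N$ and $y=y_N$ satisfy $n/N\to t>0$ and $(y-nd)/\sqrt N\to x$.*

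*(a) Let $\psi$ be integrable and of bounded variation, with $\int\psi=1$, and let $1\ll\ell\ll\sqrt N$. Then $\sqrt N\,u_n*\psi_\ell(y)\Rightarrow\mathcal U(t,x)$. In particular,*
$$\beta\sqrt N\,e^{\beta y-n\Lambda}\,\mathsf P^\omega(X_n\ge y)\Rightarrow\mathcal U(t,x).\tag{1.2}$$
*These limits hold jointly at finitely many points, and jointly with $Z^N$.*

*(b) The measures $\rho_L=\int dx\,K_{-L,0}(x,\cdot)$ converge to a random measure $\rho$ with mean $dx$. If $y\in I$, then $\sqrt N\,u_n(y+\cdot)$ converges in law, in the vague topology, to $\mathcal U(t,x)\rho$, with independent factors.*

On $\mathbb Z$, part (b) gives the limit law of the single probability $\mathsf P^\omega(X_n=y)$.

**Theorem 4 (sharp hypotheses).** *(a) Let $F>0$ be convex, nonintegrable and decreasing to zero on $[0,\infty)$. There is a model with $p=1$ and $|C_{ab}(z)|\le CF(|z|)$ for which $Z^N$, with $q=1$, converges to no $\mathrm{SHE}(\gamma)$.*

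*(b) Let $q=p<\infty$ and $\alpha_p=\frac{4p-2}{4p-1}$. In Theorem 1, replace (H2) by $\int e^{|a|^\alpha}\mu(da)<\infty$ for some $\alpha\in(\alpha_p,1)$. Then (1.2) still holds, with the integrals defining $\Lambda$ and $d$ restricted to $|a|\le N\beta$. For $\alpha<\alpha_p$, even the exponential order $e^{-\Theta(N\beta^2)}$ of the tail can fail.*

**Method.** As in [BG, DDP1, DDP2, P], we use the martingale problem. The Tanaka, Lyapunov and Krylov–Bogoliubov arguments in Section 2 are adapted from [P]. There are three new ingredients.

1. A compensation lemma identifies the quadratic variation using only two-point estimates.
2. A factorisation $K-\mathbb EK=\nabla^{p^*}B\nabla^p$ gives the exponent, since tilting turns each gradient into a factor $\beta$. This extends the local smoothness mechanism described for the averaging process in [DPS].
3. An $L^1$ argument turns averaged regularity into pointwise regularity.

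The measure $\rho$ is familiar from local limit theorems in the bulk; see [DG].

## 2. The two-point chain

Throughout, $T$ is fixed and $N$ is large. Constants do not depend on $N$. Convolutions and $L^j$ norms are on $\mathbb R$ unless stated otherwise, and $\check g(x)=g(-x)$. We often use $\|g\|_*\le\|g\|_1+\|g'\|_1$.

Write $|u|$ for total mass and $u[g]=\iint g(x-y)u(dx)u(dy)$. Put
$$K^\beta(x,dy)=e^{\beta(y-x)-\Lambda}K(x,dy),\qquad H_n=K_n^\beta-\mathbb EK^\beta,\qquad \mu_\beta=\mathbb EK^\beta(0,\cdot).$$
Then $u_n=\delta_0K^\beta_{0,n}$, and $|u_n|$ is a mean-one martingale for $\mathcal F_n=\sigma(K_1,\dots,K_n)$. With $w=e^{\beta(\xi+\xi')-2\Lambda}$ and $Q_\beta g(z)=\mathbf E_z[w\,g(z+\Delta)]$, we have
$$\mathbb E\,u_n[g]=Q_\beta^ng(0).$$

In Sections 2–4 and 6, (H2) is used only through the following bound, valid for each $j$ when $N$ is large:
$$\int(1+|a|)^je^{j\beta|a|}\mu(da)\le C_j.\tag{2.1}$$
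Since $\mathbf P_z(|\Delta|>j)\le Cj^{-4}$, Cauchy–Schwarz gives, for $Y=Y(\xi,\xi')$ and $\vartheta\in[0,1]$,
$$\big\|z\mapsto\mathbf E_z|Yg(z+\vartheta\Delta)|\big\|_*\le C\|g\|_*\sup_z(\mathbf E_zY^2)^{1/2}.\tag{2.2}$$

Assume (M), and let $F=\sum_{a+b\le4p}|C_{ab}|$. The moment $\mathbf E_z[\xi^a\xi'^b]$ differs from its value under $\mu\otimes\mu$ by $C_{ab}(z)$, which vanishes unless $a,b\ge p$. Taylor expansion to total degree $4p$ therefore gives
$$\begin{aligned}|\mathbf E_zw-1|&\le C\beta^{2p}F(z)+C\beta^{4p+1},\\ |\mathbf E_z[w\Delta]|&\le C\beta F(z)+C\beta^{4p},\\ |\mathbf E_z[w\Delta^2]-2\sigma^2|&\le CF(z)+C\beta .\end{aligned}\tag{2.3}$$
By (H3), $\mathbf E_z\Delta^2$ is continuous and positive, and it tends to $2\sigma^2$ at infinity. Fourth moments are bounded, so $\inf_z\mathbf E_z|\Delta|>0$.

Expanding a smooth $\Phi$ to second order and using (2.2) and (2.3) gives
$$\begin{aligned}\|(Q_\beta-1)\Phi-\sigma^2\Phi''\|_*\le C\big(&\beta^{2p}\|\Phi\|_\infty+\beta\|\Phi'\|_\infty+\beta^{4p}\|\Phi\|_*+\beta^{4p}\|\Phi'\|_*\\&+\|\Phi''\|_\infty+\beta\|\Phi''\|_*+\|\Phi'''\|_*\big).\end{aligned}\tag{2.4}$$
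For $\beta=0$, the terms containing $\beta$ are absent.

**Lemma 1.** *Let $\beta=0$ and $L\ge1$, or let $\beta=N^{-1/(4p)}$ and $1\le L\le TN$. Then, uniformly in $z$,*
$$Q_\beta^L1(z)\le C,\qquad\sum_{n<L}Q_\beta^n|g|(z)\le C\sqrt L\,\|g\|_* .$$

*Proof.* Let $D_n$ be the Markov chain with kernel $\tilde Q=Q_\beta/Q_\beta1$, and let $b$ be its drift. By (2.3), $|b|\le C\beta F+C\beta^{4p}$. For some $\delta>0$ we have $\tilde E_z|D_1-z|\ge3\delta$ for all $z$. Together with Jensen's inequality this gives, for all $y$,
$$\tilde E_z|D_1-y|-|z-y|\ge\delta\mathbf 1_{|z-y|\le\delta}-|b(z)|.$$
Let $\lambda=\sup_{z,y}\tilde E_z\#\{n<L:|D_n-y|\le\delta\}$. Summing along the chain yields
$$\delta\lambda\le C\sqrt L+2\sup_z\tilde E_z\sum_{n<L}|b(D_n)|\le C\sqrt L+C\beta\lambda+C\beta^{4p}L .$$
Hence $\lambda\le C\sqrt L$, which proves the lemma for $\tilde Q$.

With $\kappa=Q_\beta1-1$ we have $Q_\beta^n=\tilde Q^n+\sum_{j<n}\tilde Q^j\kappa\,\tilde QQ_\beta^{n-1-j}$. By (2.3), there is a fixed $\tau>0$ such that $\sum_{j<\tau N}\tilde Q^j|\kappa|\le\frac12$. Taking suprema and absorbing the second term proves both bounds for $L\le\tau N$. The semigroup property extends them to $L\le TN$. ∎

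Let $\bar Q_L=L^{-1}\sum_{n<L}Q^n$.

**Lemma 2.** *$Q$ has a nonzero invariant Radon measure $\Pi$, unique up to a factor, and $0<\Pi(v)<\infty$. If $\|g\|_*<\infty$, then:*

*(a) $\Pi(|g|)+\|\bar Q_Lg\|_*\le C\|g\|_*$;*

*(b) $\|\bar Q_Lg\|_*\to0$ if $\Pi(g)=0$;*

*(c) $\sqrt L\,(\bar Q_Lg(z)-\bar Q_Lg(0))\to0$ for each $z$.*

*Proof.* The $Q$-chain $D_n$ is a martingale. Its steps have bounded moments and variance bounded below. Taylor expansion shows that $V=\sqrt{1+|z|}$ satisfies $QV\le V$ outside a compact set. A strong Feller, open-set irreducible chain with such a function is Harris recurrent [MT, Prop. 6.1.5, Thms 9.2.2 and 9.4.1]. Its $\sigma$-finite invariant measure $\Pi$ is then unique up to a factor, and its bounded harmonic functions are constant [MT, Thms 10.0.1 and 17.1.5].

For arbitrary points $z_L$, let $\Gamma_L=\sqrt L\,\bar Q_L(z_L,\cdot)$. Lemma 1 gives $\Gamma_L(|g|)\le C\|g\|_*$. So along subsequences $\Gamma_L(g)\to\Gamma(g)$ for all continuous $g$ with $\|g\|_*<\infty$, where $\Gamma$ is a Radon measure.

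Now $Qg$ is continuous, $\|Qg\|_*\le C\|g\|_*$, and $\Gamma_L(Qg-g)\to0$. Hence $\Gamma$ is invariant, and the convergence extends to measurable $g$. In particular, $\Gamma$ is a multiple of $\Pi$.

We have $0\le v(z)\le C(1+|z|)^{-2}$. For $z_L=0$, we get $\Gamma_L(v)=L^{-1/2}E_0|D_L|\ge c$, because $E_0D_L^2\ge cL$ and $E_0D_L^4\le CL^2$. This proves the assertions about $\Pi$. Since $z_L$ was arbitrary, $\Pi(g)=0$ implies $\sqrt L\|\bar Q_Lg\|_\infty\to0$.

Lemma 1, the strong Markov property and Kolmogorov's inequality give
$$|\bar Q_Lg(z)|\le\frac C{\sqrt L}\sum_j\frac{\sup_{[j,j+1)}|g|}{1+|z-j|^2/L}.$$
This completes (a). It also shows that the region $|z|>R\sqrt L$ contributes at most $C\|g\|_*/R+o(1)$ to $\|\bar Q_Lg\|_*$, which proves (b).

For (c), the functions $G_L=\sqrt L\,\bar Q_Lg$ are uniformly bounded, and $\|QG_L-G_L\|_\infty\to0$. By (H3), the functions $QG_L$ are equicontinuous. Every subsequential limit is therefore bounded and harmonic, hence constant. ∎

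## 3. A convergence criterion

Fix an even probability density $\chi\in C_c^\infty$. For $\phi\in C_c^\infty$, put $\phi_n(x)=\phi((x-nd)/\sqrt N)$ and
$$M_m=\sum_{n<m}u_nH_{n+1}\phi_{n+1},\qquad Y_m^\epsilon=N^{-1/2}\sum_{n<m}\|\phi_n\,(u_n*\chi_{\epsilon\sqrt N})\|_2^2 .$$
Let $\langle M\rangle$ be the predictable quadratic variation of $M$. Sums and maxima over time run up to $TN$.

**Proposition 3.** *Suppose that the following hold for all $T$.*

* **(E1)** $\max_n\mathbb E|u_n|^2\le C$.
* **(E2)** *For $\psi\in C_c^\infty$ with $\int\psi=1$, and $1\le\ell\le s\le\sqrt N$,*
$$N^{-1/2}\sum_n\mathbb E\|u_n*(\psi_\ell-\chi_s)\|_2^2\le C_\psi\big(\ell^{-1}+sN^{-1/2}+\beta\big).$$
* **(E3)** *For each $\phi$, $\max_m|\langle M\rangle_m-\gamma^2Y_m^\epsilon|\to0$ in probability, as $N\to\infty$ and then $\epsilon\to0$.*

*Then $\gamma^2\ge0$ and $Z^N\Rightarrow\mathrm{SHE}(\gamma)$.*

*Proof.* By (E1) and Doob's inequality, $\mathbb E\max_n|u_n|^2\le C$. Taking $s=\sqrt N$ in (E2) gives
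$$N^{-1/2}\sum_n\mathbb E\|u_n*\chi_\ell\|_2^2\le C\qquad(1\le\ell\le\sqrt N).\tag{3.1}$$

*Tightness.* Since $\mu_\beta$ has mean $d$ and variance $\sigma^2+o(1)$,
$$u_m(\phi_m)=\phi(0)+\frac{\sigma^2}{2N}\sum_{n<m}u_n((\phi'')_n)+M_m+o(1)\max_n|u_n|.\tag{3.2}$$
The kernel $K-\mathbb EK$ annihilates constants. So (2.1) gives $\|H_{n+1}\phi_{n+1}(x)\|_{L^j(\mathbb P)}\le C_j\beta$, and therefore
$$\mathbb E\big[|M_{n+1}-M_n|^j\mid\mathcal F_n\big]\le C_j\beta^j|u_n|^j .$$
Take $j>4q$, and split according to whether the jump exceeds $\delta|u_n|$. This gives
$$\mathbb E\max_n|M_{n+1}-M_n|^2\le C\delta^2+C\delta^{2-j}N\beta^j .$$
Thus the largest jump of $M$ tends to zero in $L^2$. The case $j=2$ shows that the largest jump of $\langle M\rangle$ tends to zero in $L^1$.

The increments of $Y^\epsilon$ are at most $C_\epsilon N^{-1}\max_n|u_n|^2$. By (E3), $\langle M\rangle_{\lfloor N\cdot\rfloor}$ is tight with continuous limits. The same then holds for $M$, by [JS, Thm VI.4.13] and the jump bound, and for $Z^N(\phi)$, by (3.2).

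Finally, $Z^N_{n/N}(1+x^2)$ is a nonnegative submartingale with bounded mean. This gives compact containment in $\mathcal M$, so $Z^N$ is tight.

*The martingale problem.* Let $Z$ be a limit point. By (3.1) and Fatou's lemma, $\mathbb E\int_0^T\|Z_t*\chi_\epsilon\|_2^2dt\le C$. Hence $Z$ has a predictable density $U\in L^2(\Omega\times[0,T]\times\mathbb R)$, and $Z*\chi_\epsilon\to U$ in that space.

By (E3), $\langle M\rangle_{\lfloor Nt\rfloor}$ converges, jointly with $Z^N$, to $\gamma^2\int_0^t\!\int U^2\phi^2$. In particular, $\gamma^2\ge0$. Stop when $|M|+\langle M\rangle$ exceeds a fixed level. The jump bounds make the stopped martingales $M$ and $M^2-\langle M\rangle$ uniformly integrable, so they remain martingales in the limit. Thus
$$Z_t(\phi)-\phi(0)-\frac{\sigma^2}2\int_0^tZ_s(\phi'')\,ds$$
is a continuous martingale with bracket $\gamma^2\int_0^t\!\int U^2\phi^2$.

*Uniqueness.* These martingales define a continuous orthogonal martingale measure with intensity $\gamma^2U^2\,dx\,dt$. On an extension of the probability space, it equals $\gamma U\,d\mathcal W$ for a white noise $\mathcal W$ [KS, W]. Writing $P_t=e^{t\sigma^2\partial_x^2/2}$, we obtain
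$$Z_t(\phi)=P_t\phi(0)+\gamma\int_0^t\!\!\int (P_{t-s}\phi)\,U\,d\mathcal W .$$
The solution $\mathcal U$ driven by $\mathcal W$ satisfies the same equation. Let $f(t)=\mathbb E\|U_t-\mathcal U_t\|_2^2$, which is integrable. Subtracting, and summing over an orthonormal basis of test functions, gives for a.e. $t$
$$f(t)\le C\int_0^t(t-s)^{-1/2}f(s)\,ds.$$
Integrating against $e^{-\lambda t}$ with $\lambda$ large shows that $f=0$ a.e. By continuity in time, $Z=\mathcal U$. ∎

The next lemma removes the need for information about four walkers.

**Lemma 4.** *Fix $L\geq1$. Let $A_n$ be $\mathcal F_{n+L}$-measurable, with $0\le A_n\le C\beta|u_{n+L}|^2$ and $\sum_n\mathbb EA_n\le C$. Then, in probability,*
$$\max_m\Big|\sum_{n<m}\big(A_n-\mathbb E[A_n\mid\mathcal F_n]\big)\Big|\to0 .$$

*Proof.* Since $\mathbb P(\max_n|u_n|>R)\le1/R$, we may replace $A_n$ by $A_n\mathbf 1_{|u_n|\le R}$. Jensen's inequality and (2.1) give $\mathbb E[|u_{n+L}|^{2j}\mid\mathcal F_n]\le C_{j,L}|u_n|^{2j}$. Hence $\mathbb EA_n^j\le C\beta^j$. For $j>4q$ and any $\delta>0$,
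$$\sum_n\mathbb EA_n^2\le\delta\sum_n\mathbb EA_n+C\delta^{2-j}N\beta^j=O(\delta)+o(1).$$
On each residue class modulo $L$, the summands in the lemma are martingale differences. Doob's inequality completes the proof. ∎

## 4. Proof of Theorem 1

Here $\beta^{2p}=N^{-1/2}$, and (E1) is part of Lemma 1.

**Proof of (E2).** Let $f=\psi_\ell-\chi_s$, $G(x)=\int_{-\infty}^xf$ and $\Phi=-G*\check G$. Then $\Phi''=f*\check f$, so $\|u_n*f\|_2^2=u_n[\Phi'']$. The function $G$ is bounded and supported in $[-Cs,Cs]$. Young's inequality gives
$$\|\Phi\|_*\le Cs^2,\qquad\|\Phi\|_\infty+\|\Phi'\|_*\le Cs,\qquad\|\Phi'\|_\infty+\|\Phi''\|_*\le C,\qquad\|\Phi''\|_\infty+\|\Phi'''\|_*\le C/\ell .$$
The right side of (2.4) is therefore at most $C(\ell^{-1}+sN^{-1/2}+\beta)$. The sum $\sum_nQ_\beta^n(Q_\beta-1)\Phi(0)$ telescopes and is $O(s)$. Lemma 1 now gives (E2).

**Proof of (E3).** Define
$$J_m(g)=N^{-1/2}\sum_{n<m}\iint\phi_n(x)^2g(x-y)\,u_n(dx)u_n(dy).$$
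By Lemma 1, $\mathbb E\max_m|J_m(g)|\le C\|g\|_*$. Write $\approx$ when the difference tends to zero in probability, uniformly in $m$.

*Step 1: $\langle M\rangle\approx J(\zeta)$.* Since $N^{-1/2}=o(\beta)$, the $j$-th derivative of $a\mapsto e^{\beta a}\phi_{n+1}(x+a)$ is bounded by $C\beta^je^{\beta|a|}$. At $a=0$ it equals $\beta^j(\phi_n(x)+o(1))$. Expanding to total degree $4p$ gives, uniformly in $n,x,y$,
$$\operatorname{Cov}\big(K^\beta\phi_{n+1}(x),K^\beta\phi_{n+1}(y)\big)=N^{-1/2}\big[\phi_n(x)\phi_n(y)\zeta(x-y)+o(1)F(x-y)\big]+O(\beta/N).$$
Replacing $\phi_n(y)$ by $\phi_n(x)$ in the bracket costs at most $CF(z)\min(1,|z|/\sqrt N)$, where $z=x-y$. The norm $\|\cdot\|_*$ of this function tends to zero. By Lemma 1, all errors are negligible.

*Step 2: $J(Qh)\approx J(h)$ if $\|h\|_*<\infty$.* We may assume $h\ge0$. Apply Lemma 4 with $L=1$ and $A_n=J_{n+2}(h)-J_{n+1}(h)$. We have
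$$\mathbb E[A_n\mid\mathcal F_n]=N^{-1/2}\iint\mathbf E_{x-y}\big[w\,\phi_{n+1}(x+\xi)^2h(x-y+\Delta)\big]u_n(dx)u_n(dy).$$
Moreover,
$$|w\phi_{n+1}(x+\xi)^2-\phi_n(x)^2|\le C|w-1|+C(1+|\xi|)/\sqrt N,$$
and the right side has $L^2$ norm $O(\beta)$. By (2.2) and Lemma 1, $\sum_{n<m}\mathbb E[A_n\mid\mathcal F_n]\approx J_m(Qh)$.

*Step 3: $J(g)\approx0$ if $\|g\|_*<\infty$ and $\Pi(g)=0$.* Step 2 gives $J(g)\approx J(\bar Q_Lg)$ for each $L$. Now apply Lemma 2(b).

*Step 4.* Let $h_\ell=\chi_\ell*\chi_\ell$ and $\Phi=|\cdot|*h_\ell$. The function $\Phi-|\cdot|$ has compact support, so $\Pi((Q-1)\Phi)=\Pi(v)=2\sigma^2$. Since $\Phi''=2h_\ell$, (2.4) with $\beta=0$ gives $\Pi(h_\ell)=1+O(1/\ell)$.

By Steps 1 and 3,
$$\langle M\rangle\approx\frac{\Pi(\zeta)}{\Pi(h_\ell)}\,J(h_\ell).$$
For fixed $\ell$, $J_m(h_\ell)\approx N^{-1/2}\sum_{n<m}\|\phi_n(u_n*\chi_\ell)\|_2^2$. By (E2), (3.1) and Cauchy–Schwarz, the expected maximal difference between this sum and $Y_m^\epsilon$ is at most $C(\ell^{-1}+\epsilon+\beta)^{1/2}$. Since $\ell$ is arbitrary, (E3) follows. ∎

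## 5. Proof of Theorem 2

Write $r=p^*$, so that $\beta^{2p+2r}=N^{-1/2}$.

### 5.1 Factorisation

Let $\mathcal A$ be the class of centred random matrices on $\mathbb Z$, translation invariant in law, that satisfy (S) for some $\eta>0$. It is closed under transposition and under multiplication by shifts. Off the diagonal, entries decay exponentially in $L^2$, so these matrices act on polynomials from both sides.

**Lemma 5.** *Let $G\in\mathcal A$. Suppose $Gf=0$ for polynomials of degree $<p$, and $fG=0$ for polynomials of degree $<r$. Then $G=\nabla^rB\nabla^p$ with $B\in\mathcal A$.*

*Proof.* Since $G1=0$, we may put
$$B(x,y)=\sum_{y'>y}G(x,y')=-\sum_{y'\le y}G(x,y').$$
Use the first sum for $y\ge x$ and the second for $y<x$. This shows that $B\in\mathcal A$, with a smaller $\eta$. We have $G=B\nabla$, so $Bf=0$ when $\deg f<p-1$.

We claim that $fB=0$ for $f(x)=x^j$ with $j<r$, and argue by induction on $j$. Since $fB\nabla=0$, the sequence $fB$ is constant. By the induction hypothesis, $fB(y)=\sum_x(x-y)^jB(x,y)$. This is a centred stationary sequence with summable covariance. Being constant, it vanishes.

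Repeat this $p$ times, then apply the same construction $r$ times to the transpose. ∎

Let $G_L=K_{0,L}(K_{L+1}-\mathbb EK)$. It lies in $\mathcal A$. Indeed, left multiplication by an independent copy of $K$ preserves $\mathcal A$, because $\mathbb E[K(z,z+a)K(0,b)]\le\sqrt{\mu(a)\mu(b)}$.

For $\deg f<p$ we have $G_Lf=0$. For $\deg f<r$, the function $fK=f\,\mathbb EK$ is a deterministic polynomial of degree $<r$, so $fG_L=0$. Hence $G_L=\nabla^rB_L\nabla^p$, and
$$K^\beta_{0,L}H_{L+1}=e^{-(L+1)\Lambda}\,\nabla_\beta^rB_L^{(\beta)}\nabla_\beta^p .\tag{5.1}$$
Here $\nabla_\beta=e^\beta\nabla+(e^\beta-1)$ and $B^{(\beta)}(x,y)=e^{\beta(y-x)}B(x,y)$. For deterministic $\nu$ and $f$, Cauchy–Schwarz gives
$$\mathbb E|\nu B_L^{(\beta)}f|^2\le C_L\|\nu\|_{\ell^2}^2\|f\|_\infty^2.\tag{5.2}$$

### 5.2 Fourier estimates

Let $dk$ be normalised Lebesgue measure on $\mathbb T=[-\pi,\pi]$. Put $\hat\nu(k)=\sum_x\nu(x)e^{ikx}$ and $\mathfrak e(k)=(\beta+|k|)^{2r}$. Define the continuous function
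$$W_\beta(k,k')=\sum_{z,a,b}e^{i(k'-k)z+ik'(a-b)}\,\mathbb E[H_1(z,z+a)H_1(0,b)].$$
Then $\mathbb E|\widehat{\nu H_1}(k')|^2=\int|\hat\nu(k)|^2W_\beta(k,k')\,dk$ for all complex $\nu\in\ell^1$. Let $|\hat\nu|^2$ approach a point mass. By (5.1) and (5.2) with $L=0$,
$$0\le W_\beta(k,k')\le C\,\mathfrak e(k)\,(\beta+|k'|)^{2p}.\tag{5.3}$$

Set $\mathcal T_\beta f=|\hat\mu_\beta|^2f+\int W_\beta(\cdot,k')f(k')\,dk'$. This positive operator satisfies
$$\mathbb E\int f\,|\widehat{\nu K^\beta}|^2=\int(\mathcal T_\beta f)|\hat\nu|^2,\qquad\mathcal T_\beta\mathfrak e\le C\mathfrak e,\qquad\mathcal T_\beta1\le1+C\mathfrak e .$$
Also $\|\mathcal T_\beta-\mathcal T_0\|_{L^\infty\to L^\infty}\le C\beta$, and $\mathcal T_0\hat g=\widehat{Qg}$ for even $g\in\ell^1$. By (H3), the support of $\mu*\check\mu$ generates $\mathbb Z$, so $|\hat\mu_\beta(k)|^2\le1-ck^2$.

**Lemma 6.** *We have $\sum_n\mathbb E\int\mathfrak e\,|\hat u_n|^2\le C\beta^{-2p}$, and*
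$$\sum_n\mathbb E|\hat u_n(k)|^2\le\frac C{N^{-1}+k^2}+C\beta^{-2p}.\tag{5.4}$$

*Proof.* Fix $\lambda\ge1$. Let $S=\sum_ne^{-\lambda n/N}\mathbb E|\hat u_n|^2$ and $\mathcal E=\int\mathfrak eS<\infty$. The recursion $u_{n+1}=u_nK^\beta_{n+1}$ gives
$$S(k')\le1+e^{-\lambda/N}|\hat\mu_\beta(k')|^2S(k')+\int S(k)W_\beta(k,k')\,dk.\tag{5.5}$$
Hence, by (5.3), with $C$ independent of $\lambda$,
$$S(k)\le C\,\frac{1+\beta^{2p}\mathcal E}{\lambda/N+k^2}+C\mathcal E.\tag{5.6}$$
It suffices to prove $\mathcal E\le C\beta^{-2p}$ for one $\lambda$. When $r=0$, this is Lemma 1 with $g=\mathbf 1_{\{0\}}$.

Let $r\ge1$. For large $N$,
$$\int\frac{\mathfrak e\,dk}{\lambda/N+k^2}\le C\big(\beta^{2r}\sqrt{N/\lambda}+1\big)\le C\lambda^{-1/2}\beta^{-2p}.$$
So for every Borel set $O\subset\mathbb T$,
$$\int_O\mathfrak eS\le C\beta^{-2p}+C(\lambda^{-1/2}+|O|)\,\mathcal E.\tag{5.7}$$

Double stochasticity gives $\sum_zQ(z,0)=1$. Therefore
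$$\kappa(k):=1-\mathcal T_01(k)=\sum_zQ(z,0)(1-\cos kz)\ge0 .$$
By (H3), $Q(z,0)>0$ for some $z\ne0$, so $\kappa$ has finitely many zeros.

Integrating (5.5) gives $\int(1-\mathcal T_\beta1)S\le1$. Use $1-\mathcal T_\beta1\ge-C\mathfrak e$ on $|k|\le\delta$, and $1-\mathcal T_\beta1\ge\kappa-C\beta$ elsewhere. This yields
$$\int_{|k|>\delta}\kappa S\le1+C\int_{|k|\le\delta}\mathfrak eS+C\beta\delta^{-2r}\mathcal E .$$
Let $a\in(0,1)$. Apply this bound on $\{\kappa>a,\ |k|>\delta\}$, and apply (5.7) to the remaining integrals. We obtain
$$\mathcal E\le Ca^{-1}\beta^{-2p}+C\Big(|\{\kappa\le a\}|+a^{-1}\big(\delta+\lambda^{-1/2}+\beta\delta^{-2r}\big)\Big)\mathcal E .$$
Choose $a$ small, then $\delta$ small and $\lambda$ large. For large $N$, the coefficient of $\mathcal E$ on the right is at most $\frac12$. ∎

Condition (E1) follows, since $\mathbb E|u_m|^2\le1+C\beta^{2p}\sum_n\mathbb E\int\mathfrak e|\hat u_n|^2$ by (5.3).

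For (E2), let $f=\psi_\ell-\chi_s$, so that $|\hat f(k)|\le C\min(s|k|,1,(\ell|k|)^{-1})$ on $\mathbb R$. Integrate $N^{-1/2}|\hat f|^2$ against the periodic extension of (5.4). The constant term contributes at most $C/\ell$, since $\beta^{-2p}\le\sqrt N$. The peak at zero contributes at most $Cs/\sqrt N$. The other peaks contribute at most $C/\ell^2$.

### 5.3 The coefficient

Define $\gamma_L^2=\sum_{z,a,b}\mathbb E[B_L(z,z+a)B_L(0,b)]$. For a stationary sequence $Y$ with summable covariance, let $[\![Y]\!]^2=\sum_z\operatorname{Cov}(Y(z),Y(0))$. This defines a seminorm, and $[\![\nabla_\beta Y]\!]=(e^\beta-1)[\![Y]\!]$. By (5.1), as $\beta\to0$,
$$[\![K^\beta_{0,L}H_{L+1}1]\!]^2=\beta^{2q}(\gamma_L^2+o(1)).\tag{5.8}$$
For $L=0$, expand $H_11=e^{-\Lambda}\sum_j\beta^j(m_j-\mathbb Em_j)/j!$. It follows that $[\![m_j]\!]=0$ for $j<q$, and that $\gamma_0^2=(q!)^{-2}\sum_zC_{qq}(z)$.

Let $\zeta_\beta$ and $\zeta_\beta^*$ be the covariance functions of $K^\beta1$ and $1K^\beta$. By (S), $\beta^{-2p}\zeta_\beta\to\zeta$ and $\beta^{-2r}\zeta_\beta^*\to\zeta^*$ in $\ell^1$. Translation invariance gives $\sum_zQ_\beta(z,\cdot)=1+\zeta_\beta^*$. The left side of (5.8) is therefore
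$$\sum_zQ_\beta^L\zeta_\beta(z)=\sum_z\zeta_\beta(z)+\sum_{n<L}\sum_z\zeta_\beta^*(z)Q_\beta^n\zeta_\beta(z).$$
Dividing by $\beta^{2q}$ and letting $\beta\to0$, we find
$$\gamma_L^2=\gamma_0^2+\sum_{n<L}\sum_z\zeta^*(z)Q^n\zeta(z)=\gamma_0^2+\sum_{n<L}\int\widehat{\zeta^*}\;\mathcal T_0^n\hat\zeta\,dk .$$
The functions $\hat\zeta$ and $\widehat{\zeta^*}$ are continuous, nonnegative and not identically zero. So $\gamma_L^2$ increases to the value $\gamma^2$ in (1.1). Its finiteness is proved in §5.4.

*Positivity.* Since $K$ is random, $W_0\not\equiv0$. Hence there are $k_0$ and an open arc $\Theta$ with $W_0(k_0,k_0+\theta)>0$ for $\theta\in\Theta$. By (S), $k\mapsto W_0(k,k+\theta)$ is real analytic. It is therefore positive a.e., for each $\theta\in\Theta$.

Consequently, if $f\ge0$ is positive a.e. on an open arc $O$, then $\mathcal T_0f$ is positive a.e. on $O-\Theta$. After finitely many steps, $\mathcal T_0^n\hat\zeta>0$ a.e. on $\mathbb T$. Thus $\gamma^2>0$.

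### 5.4 Proof of (E3)

For deterministic $\nu$, define the nonnegative quadratic form
$$\mathcal V_n^L(\nu)=\mathbb E\big(\nu K^\beta_{0,L}H_{L+1}\phi_{n+L+1}\big)^2\le C\beta^{2p}\int(\mathcal T_\beta^L\mathfrak e)\,|\hat\nu|^2 .$$
The inequality follows from (5.1) and (5.2) applied to the last step, so $C$ does not depend on $L$.

The increments of $\langle M\rangle$ are $\mathcal V_n^0(u_n)$, and $\mathbb E[\mathcal V^0_{n+L}(u_{n+L})\mid\mathcal F_n]=\mathcal V_n^L(u_n)$. For each fixed $L$, Lemmas 4 and 6 give
$$\langle M\rangle_m\approx\sum_{n<m}\mathcal V_n^L(u_n),\qquad\limsup_N\sum_n\mathbb E\mathcal V_n^L(u_n)\le C,\tag{5.9}$$
again with $C$ independent of $L$.

Let $s=\epsilon\sqrt N$, and let $\bar u_n$ be the restriction of $u_n*\chi_s$ to $\mathbb Z$.

*The rough part.* The Fourier transform of $u_n-\bar u_n$ is bounded by $C\min(1,s|k|+s^{-1})|\hat u_n(k)|$. Now insert (5.4). For its first term, use $\mathcal T_\beta^L\mathfrak e\le C_L(\beta^{2r}+k^2)$. For its second term, use
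$$\int\mathcal T_\beta^L\mathfrak e\le C\int\mathcal T_\beta^L1\to CQ^L(0,0).$$
Since $\beta^{2q}s=\epsilon$, we get
$$\limsup_N\sum_n\mathbb E\mathcal V_n^L(u_n-\bar u_n)\le C_L\epsilon+CQ^L(0,0).\tag{5.10}$$

*The smooth part.* Fix $L$ and $\epsilon$. We have $\|\bar u_n\nabla^j\|_{\ell^2}\le C_js^{-j-1/2}|u_n|$ and $s^{-1}=o(\beta)$. Hence
$$\|\beta^{-r}\bar u_n\nabla_\beta^r-\bar u_n\|_{\ell^2}=o(N^{-1/4})|u_n|,\qquad\|\beta^{-p}\nabla_\beta^p\phi_{n+L+1}-\phi_n\|_\infty=o(1).$$
By (5.1) and (5.2), up to an error $o(N^{-1})|u_n|^2$, the quantity $\mathcal V_n^L(\bar u_n)$ equals
$$N^{-1/2}\sum_{z,a,b}e^{\beta(a+b)}\mathbb E[B_L(z,z+a)B_L(0,b)]\sum_x\bar u_n(x+z)\bar u_n(x)\phi_n(x+z+a)\phi_n(x+b).$$
The inner sum is bounded by $C_\epsilon N^{-1/2}|u_n|^2$. For fixed $z,a,b$ it equals $\|\phi_n(u_n*\chi_s)\|_2^2+o(N^{-1/2})|u_n|^2$. Dominated convergence gives
$$\sum_{n<m}\mathcal V_n^L(\bar u_n)=\gamma_L^2Y_m^\epsilon+o(1)\max_n|u_n|^2.\tag{5.11}$$

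*Conclusion.* By (5.9)–(5.11),
$$\gamma_L^2\limsup_N\mathbb EY^\epsilon_{\lfloor TN\rfloor}\le C+C_L\epsilon .$$
For $\phi\ne0$, Jensen's inequality and the central limit theorem bound this limsup below, uniformly in small $\epsilon$. Letting $\epsilon\to0$ gives $\gamma_L^2\le C$. Thus $\gamma<\infty$.

Lemma 1 gives $\liminf_LQ^L(0,0)=0$. Combine (5.9)–(5.11) using Cauchy–Schwarz and (3.1). Then let $N\to\infty$, $\epsilon\to0$, and finally $L\to\infty$ along a subsequence with $Q^L(0,0)\to0$. This proves (E3), and Proposition 3 gives the convergence.

If $r=0$, Theorems 1 and 2 describe the same limit, so $\Pi(\zeta)=\gamma^2>0$. If $r\ge1$, counting measure is invariant for $Q$, and $\sum_z\zeta(z)=[\![m_p]\!]^2/(p!)^2=0$ because $p<q$. ∎

## 6. Proof of Theorem 3

The Kolmogorov–Rogozin inequality [Pe, Ch. III] gives $\sup_y\mu_\beta^{*m}([y,y+1])\le Cm^{-1/2}$, uniformly in small $\beta$. Since $\mathbb Eu_m=\mu_\beta^{*m}$, every random function $f$ independent of $u_m$ satisfies
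$$\mathbb E|u_m(f)|\le Cm^{-1/2}\,\big\|\mathbb E|f|\big\|_*.\tag{6.1}$$

**(a)** First let $\psi\in C_c^\infty$. Put $g=\psi_\ell-\chi_s$ and $\delta=\ell^{-1}+sN^{-1/2}+\beta$, where $1\le\ell\le s\le\sqrt N$. For $j\le n/2$, write $u_n=u_{n-j}K^\beta_{n-j,n}$. By (6.1) and translation invariance,
$$\sqrt N\sup_y\mathbb E|u_n*g(y)|\le C\big(\mathbb E\|u_j*g\|_1+\|g'\|_1\big).$$
Split the $L^1$ norm at distance $R\sqrt N$ from $jd$. The Cauchy–Schwarz and Chebyshev inequalities give
$$\mathbb E\|u_j*g\|_1\le\big(2R\sqrt N\,\mathbb E\|u_j*g\|_2^2\big)^{1/2}+CR^{-2}.\tag{6.2}$$
Average over $j\le n/2$, apply (E2), and take $R=\delta^{-1/5}$. This yields
$$\sqrt N\sup_y\mathbb E|u_n*(\psi_\ell-\chi_s)(y)|\le C\delta^{2/5}.\tag{6.3}$$

For $s=\epsilon\sqrt N$, convergence of $Z^N$ gives $\sqrt Nu_n*\chi_s(y)\Rightarrow\mathcal U_t*\chi_\epsilon(x)$, jointly at finitely many points. Letting $\epsilon\to0$ proves (a) for smooth $\psi$.

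For general $\psi$, approximate in $L^1$ by $\tilde\psi\in C_c^\infty$ with integral one. By bounded variation and (6.1), the error in $L^1(\mathbb P)$ is at most $C\|\psi-\tilde\psi\|_1+O(1/\ell)$. Finally, (1.2) is the case $\psi(a)=e^a\mathbf 1_{a\le0}$ and $\ell=1/\beta$.

**(b)** Let $\psi\in C_c^\infty$ and $h(z)=\int_I\psi(x+z)\psi(x)\,dx$. The sequence $\rho_L(\psi)$ is a martingale, and $\mathbb E\rho_L(\psi)^2=\int_IQ^Lh\,dz$. This second moment is nondecreasing, and its Cesàro means are bounded by Lemma 2(a). So $\rho_L(\psi)$ converges a.s. and in $L^2$, which defines $\rho$.

Next let $\nu_L=(\delta_0-\delta_z)K_{0,L}$. For $g\in C_c^\infty$,
$$\mathbb E\|\nu_L*g\|_2^2=2Q^L(g*\check g)(0)-2Q^L(g*\check g)(z).$$
By Lemma 2(c), the average of this over $L<L_0$ is $o(L_0^{-1/2})$. Argue as in (6.2), at scale $\sqrt{L_0}$. It follows that the uniformly bounded quantities
$$a_L(z)=\mathbb E\|\nu_L*\check\psi\|_1+\mathbb E\|\nu_L*(\check\psi)'\|_1$$
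tend to zero in Cesàro mean. By dominated convergence, for each fixed $\ell$,
$$\liminf_L\int_I\chi_\ell(z)a_L(z)\,dz=0.\tag{6.4}$$

Let $f(x')=\int K_{n-L,n}(x',dy')\psi(y'-y)$. This function is independent of $u_{n-L}$. It satisfies $\|\mathbb E|f|\|_*\le C$ and $\|\mathbb E|f-f(\cdot+z)|\|_*\le a_L(z)$.

Fix $L,\ell,\epsilon$, put $s=\epsilon\sqrt N$, and let $N\to\infty$. We replace $\sqrt Nu_n(\psi(\cdot-y))$ in four successive steps. Errors are in $L^1(\mathbb P)$, and $C$ does not depend on $L,\ell,\epsilon$.

1. Remove the tilt from the last $L$ steps, obtaining $\sqrt Nu_{n-L}(f)$. By (6.1), the error is $o(1)$.
2. Pass to $\sqrt N\int_I(u_{n-L}*\chi_\ell)f\,dx'$. By (6.1), the error is at most $C\int_I\chi_\ell a_L+C/\ell$.
3. Replace $\chi_\ell$ by $\chi_s$. By independence and (6.3), the error is at most $C(\ell^{-1}+\epsilon)^{2/5}+o(1)$.
4. Pass to $\sqrt N(u_{n-L}*\chi_s)(y)\int_If\,dx'$. The error is $o(1)$, since $\sqrt Nu_{n-L}*\chi_s$ has Lipschitz constant at most $C_\epsilon|u_{n-L}|/\sqrt N$.

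The last expression is a product of independent factors. It converges in law to $(\mathcal U_t*\chi_\epsilon)(x)\,\rho_L(\psi)$. Let $L\to\infty$ along a sequence realising (6.4), then $\ell\to\infty$ and $\epsilon\to0$. Since $\psi$ is arbitrary, (b) follows. ∎

## 7. Proof of Theorem 4

**(a)** By Pólya's criterion, there is a stationary centred Gaussian sequence $g$ with covariance $F(|z|)/F(0)$. Let
$$K(x,x+1)=1-K(x,x)=\tfrac12+\tfrac14\operatorname{sgn}g_x .$$
Then (H1)–(H3) hold. For $a,b\ge1$ we have $C_{ab}(z)=\zeta(z)=\frac1{8\pi}\arcsin(F(|z|)/F(0))$. This is positive, decreasing in $|z|$, and not summable.

The martingale $|u_n|$ satisfies $|u_{n+1}|\le2|u_n|$. Its conditional variance is at least $cN^{-1/2}u_n[\zeta]$. Stopping it above a large level shows that $N^{-1/2}\sum_nu_n[\zeta]$ is tight.

Let $O$ be an interval of $m$ sites. Cauchy–Schwarz over blocks of $j\le m$ sites gives $u[\mathbf 1_{|z|<j}]\ge\frac j{2m}u(O)^2$. Summation by parts then gives
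$$u[\zeta]\ge\frac{u(O)^2}{2m}\sum_{0\le j<m}\zeta(j).$$
Take $m\asymp\sqrt N$. Since $\sum\zeta=\infty$, we get $N^{-1}\sum_nZ^N_{n/N}([-1,1])^2\to0$ in probability. This excludes every SHE limit.

**(b)** Redefine $K^\beta$ by inserting the factor $\mathbf 1_{|y-x|\le N\beta}$, and define $u_n$ and $w$ accordingly. Leave $Q$ unchanged.

The condition $\alpha>\alpha_p$ is equivalent to $\beta(N\beta)^{1-\alpha}\to0$. Thus $\beta|a|\le o(1)|a|^\alpha$ for $|a|\le N\beta$. So (2.1) holds with the integral restricted to that range, and $\mu$ has all moments.

In each Taylor expansion above, the restricted bound (2.1) controls the remainder. The indicator can be dropped from the polynomial terms at a cost $O(N^{-j})$ for every $j$, which the stated errors absorb. Hence Sections 2–4 and 6(a) apply. They prove (1.2) for paths with no jump larger than $N\beta$.

Since $\beta y-n\Lambda\sim\frac12\sigma^2tN\beta^2$, the expected contribution of the other paths to (1.2) is at most
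$$CN^2\exp\big(CN\beta^2-(N\beta)^\alpha\big)\to0 .$$

For sharpness, take $\alpha<\alpha'<\alpha_p$. Let $K$ be the average of a finite-range model with index $p$ and the deterministic jump law proportional to $e^{-|a|^{\alpha'}}$. Fix $c>0$. Chebyshev's inequality and one large final jump show that, with probability tending to one,
$$\mathsf P^\omega\Big(X_N\ge N\!\int a\,\mu(da)+cN\beta\Big)\ge e^{-C(N\beta)^{\alpha'}}=e^{-o(N\beta^2)} .\qquad∎$$
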